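\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\diffaut}{\operatorname{Aut^\Delta}}
\newcommand{\diffgal}{\operatorname{Gal^\Delta}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\title{Fixed fields and the Galois correspondence for arbitrary normal
extensions of differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Galois correspondence is determined for every normal extension of
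differential fields of characteristic zero with finitely many commuting
derivations, without assumptions of minimality, finite generation or
countability. The main results are a local criterion for an isomorphism
of intermediate fields to extend to an automorphism, and an explicit
description of the fixed field of the Galois group over any
intermediate field. For one derivation, all intermediate fields are
fixed fields exactly when the extension is minimal; for several
derivations this is false. A differential closure is shown to be
minimal only when it is algebraic.
\end{abstract}

\section{Introduction}

Kolchin~\cite{Ko}, Rosenlicht~\cite{R1} and Shelah~\cite{Sh} discovered
that the differential closure of a differential field $K$ can be
isomorphic over $K$ to a proper subfield of itself. This is the main
obstacle to a Galois theory of arbitrary differential equations.
Trushin~\cite{Tr} introduced splitting fields of arbitrary systems, or
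normal extensions $K\subseteq L$. For a splitting subfield $F$ of $L$
he proved that
$$
F=L^{\diffgal(L/F)},\qquad
\diffgal(F/K)=\diffgal(L/K)/\diffgal(L/F).
$$
We call an intermediate field \emph{closed} if it satisfies the first
equality. Trushin observed that his ``good'' subfields, those over
which the differential closure of $K$ is still a differential closure,
are closed. He also showed that a closed field need not be good, and
that an intermediate field need not be closed. The closed fields were
left undescribed.

The strongest later result known to us is due to Meretzky and
Pillay~\cite{MP}, who continue work of Poizat~\cite{Pz2} and
Magid~\cite{Mag}; see also~\cite{Me}. They describe the subgroups
$\diffgal(L/F)$ intrinsically. They obtain a correspondence with all
intermediate fields when $L$ is \emph{minimal}, that is, when every
embedding of $L$ into itself over $K$ is surjective. In a minimal
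extension every intermediate field is good, so this result also stays
within the good subfields.

We treat all intermediate fields of all normal extensions. The main
result, Theorem~\ref{Galois}, says that $F$ is closed if and only if
two conditions hold. First, if a prime differential ideal over $F$ has
a generic zero in $L$, then so does each of its components over the
algebraic closure of $F$. Second, no system of differential equations
and inequations over $F$ in one unknown has a finite nonzero number of
solutions in $L$ transcendental over $F$. The same theorem extends the
second equality above to every closed ground field.
Theorem~\ref{Fixed} gives generators of $L^{\diffgal(L/F)}$ and the
orbits of $\diffgal(L/F)$ for arbitrary $F$. Theorem~\ref{Extension}
says that an isomorphism of intermediate fields extends to an
automorphism of $L$ as soon as it and its inverse extend to all
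finitely generated extensions inside $L$.

We then ask whether minimality is necessary for all intermediate fields
to be closed. For one derivation it is (Theorem~\ref{Ordinary}). For
several derivations it is not (Proposition~\ref{Heat}); there our
criterion applies field by field, and we do not give a simpler
condition on $L$ alone. For the differential closure itself, with any
number of derivations, all intermediate fields are closed only if the
closure is algebraic over $K$ (Theorem~\ref{Closure}). Algebraic, and
hence minimal, differential closures were found by Singer~\cite{Si} and
by Le\'on S\'anchez and Tressl~\cite{LT}. It follows that there are no
minimal differential closures of any other kind.

Unlike~\cite{Tr}, we use stability theory. The method goes back to the
work of Pillay~\cite{P1} and of Bouscaren and Lascar~\cite{BL} on
homogeneity of countable models, in which automorphisms are built by
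matching dimensions of strongly regular types. Bouscaren and Lascar
need a hypothesis on the theory to control the types orthogonal to the
base. Here the differential closure need not be atomic over $F$, but it
is atomic over $K$, and this turns out to control the types orthogonal
to $F$.

\section{Detailed structure of the paper}

Section~\ref{sec3} fixes the terminology and lists the standard facts
we use. Section~\ref{sec4} contains the technique. In
Subsection~\ref{sec41} we study maximal copies of the differential
closure of a subset and describe the differential closure of $K$ over
any differentially closed subfield (Proposition~\ref{basis}). In
Subsection~\ref{sec42} we show that types conjugate over an
algebraically closed subfield have equal dimensions
(Proposition~\ref{conjugate}). The extension theorem is deduced in
\S\ref{sec5}.

Section~\ref{sec6} deals with elements that have finitely many
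conjugates over a subfield. They are shown to be algebraic over
elements of rank one (Proposition~\ref{finite}). In \S\ref{sec7} we
combine these results to compute fixed fields, prove the Galois
correspondence, and give an example separating its two conditions.
Section~\ref{sec8} is devoted to minimality.

\section{Definitions and notation}\label{sec3}

We fix a differential field $K$ of characteristic zero with commuting
derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$, $m\geqslant1$, and a
differential closure $M$ of $K$. Unless we say otherwise, fields are
differential fields containing $K$, and their embeddings are
differential and fix $K$. The field of constants $C$ of $M$ is
algebraic over $K$.

We work in a large saturated differentially closed field with the
elements of $K$ named, so every set of parameters tacitly contains $K$.
The theory is totally transcendental and eliminates quantifiers and
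imaginaries~\cite{MG}. A \emph{model} is a differentially closed
subfield. Tuples $a,b,c,\ldots$ are finite. The definable closure of a
set $A$ is $K\langle A\rangle$, and $\acl(A)$ is the algebraic closure
of this field. For a field $F$ we also write $F^\alg$. Types over $F$
correspond to prime differential ideals of $F\{y_1,\ldots,y_n\}$, and
their realizations are the generic zeros. A set is \emph{atomic} over
$A$ if all its tuples have isolated types over $A$. We write
$a\ind{B}A$ for forking independence and $p|A$ for the restriction of a
type.

A subfield $L\subseteq M$ is \emph{normal} over $K$ if it is invariant
under $\diffaut(M/K)$. Up to isomorphism these are exactly the normal
extensions of~\cite[\S7.3]{Tr}. The letter $L$ always denotes such a
field. For an intermediate field $K\subseteq F\subseteq L$ we put
$\diffgal(L/F)=\diffaut(L/F)$.

We use the following facts about differential closures, called simply
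closures below~\cite[Chs.~10, 18]{Pz1}.
\begin{itemize}
\item[(C1)] The closure of a set $A$ is unique up to isomorphism over
$A$. A model containing $A$ is a closure of $A$ if and only if it is
atomic over $A$ and contains no uncountable $A$-indiscernible set.
The type $\tp(ab/A)$ is isolated if and only if $\tp(a/A)$ and
$\tp(b/Aa)$ are. So a model inside $M$ is a closure of any subset over
which it is atomic, and in particular of each of its finite subsets.
\item[(C2)] If $N$ is a closure of $A$, then tuples of $N$ with the
same type over $A$ are conjugate under $\diffaut(N/A)$, and the fixed
field of this group is $K\langle A\rangle$.
\item[(C3)] The field $M$ is a closure of $L$. In particular, every
automorphism of $L$ extends to $M$.
\end{itemize}
By (C2), a tuple of $M$ with the same type over $K$ as a tuple of $L$
lies in $L$.

A stationary type is \emph{orthogonal to a set} $B$ if it is orthogonal
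to all types over $\acl(B)$. It is then orthogonal to every subset of
$B$. We need these properties of forking (see~\cite{Ba}
and~\cite[Ch.~1]{P2}).
\begin{itemize}
\item[(F1)] A type over $A$ is the unique nonforking extension to $A$
of its restriction to some finite set. It has finitely many extensions
to $\acl(A)$; they are conjugate over $A$, and are isolated if the type
is. The canonical base of $\tp(a/\acl(A))$ can be taken to be a tuple in
$\acl(A)\cap K\langle Aa\rangle$. It is definable over any infinite
Morley sequence of this type or of a parallel one.
\item[(F2)] A tuple forks over $B$ with only finitely many members of a
$B$-independent family.
\item[(F3)] If $N$ is a model and $N_1$ is a closure of $Na$, then every
tuple of $N_1$ not contained in $N$ forks with $a$ over $N$.
\item[(F4)] Let $p\in S(b)$ be stationary and orthogonal to a set $B$
contained in both $A$ and $b$, and let $A\ind{B}b$. Then every Morley
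sequence of $p$ is independent from $A$ over $b$. In particular, $p$ has
just one extension to $Ab$.
\end{itemize}

A nonalgebraic stationary type $p\in S(A)$ is \emph{strongly regular} if
it contains a formula $\varphi$ such that every stationary type
containing $\varphi$, over any superset of $A$, is either a nonforking
extension of $p$ or orthogonal to $p$. For all large enough tuples $b$
from $A$, the type $p|b$ is strongly regular and $p$ is its nonforking
extension. We then say that $p$ is \emph{based} on $b$. Forking defines a
pregeometry on the set $p(N)$ of realizations of $p$ in a model
$N\supseteq A$, with dimension $\dim(p,N)$. By (C1), dimensions in $M$
are at most countable. The following facts are due to Shelah and Lascar
(see~\cite{Ba}); $N\subseteq N'$ are models.
\begin{itemize}
\item[(R1)] If $N\neq N'$, then $N'$ realizes a strongly regular type
over $N$.
\item[(R2)] Nonorthogonality is an equivalence relation on strongly
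regular types. Nonorthogonal strongly regular types over $N$ have the
same dimension in $N'$.
\item[(R3)] If $A\subseteq N$, $p\in S(A)$ is strongly regular and $p_N$
is its nonforking extension to $N$, then
$\dim(p,N')=\dim(p,N)+\dim(p_N,N')$.
\item[(R4)] A strongly regular type nonorthogonal to $N$ is
nonorthogonal to some strongly regular type over $N$.
\item[(R5)] A strongly regular type nonorthogonal to an algebraically
closed field $F$ is nonorthogonal to all its conjugates over $F$.
\end{itemize}

\section{Dimensions in the differential closure}\label{sec4}

\subsection{Hulls}\label{sec41}

The closure of a subset of $M$ can lie in $M$ in many ways. It is
convenient to use the copies that leave the least room.

\begin{definition}
A \emph{hull} of a set $A\subseteq M$ is a maximal subset of $M$ that
contains $A$ and is atomic over $A$.
\end{definition}

Hulls exist by Zorn's lemma.

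\begin{lemma}\label{hull}
A hull $N$ of $A$ is a closure of $A$. Let $p\in S(N)$ be strongly
regular.
\begin{enumerate}
\item If $p|Ab$ is isolated for every tuple $b$ from $N$, then
$\dim(p,M)=0$.
\item Otherwise, for all large enough $b$ from $N$, the type $p|Ab$ is
not isolated and $\dim(p,M)=\dim(p|Ab,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A closure of $N$ inside $M$ is atomic over $N$, hence over $A$, and so
equals $N$. Thus $N$ is a model, and by (C1) it is a closure of $A$.

In the first case, a realization $c\in M$ of $p$ would make $Nc$ atomic
over $A$, contrary to maximality. In the second case, let $p|Ab_0$ be
nonisolated, and let $b\supseteq b_0$ be a tuple from $N$ on which $p$
is based. Since $\tp(b/Ab_0)$ is isolated, $p|Ab$ is not isolated.
Therefore it is not realized in $N$, and (R3) gives the equality.
\end{proof}

\begin{proposition}\label{basis}
Let $N\subseteq M$ be a model, and let $P$ be a set of representatives
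of the nonorthogonality classes of strongly regular types over $N$. For
$p\in P$ choose a basis $I_p$ of $p(M)$, and put $I=\bigcup_pI_p$. Then
$I$ is independent over $N$, and $M$ is a closure of $NI$.
\end{proposition}
\begin{proof}
Independence follows from orthogonality. Let $N_1$ be a hull of $NI$,
and suppose that $N_1\neq M$. By (R1), $M$ realizes a strongly regular
type $q\in S(N_1)$. By Lemma~\ref{hull}, $q$ is based on a tuple $b$ for
which $q|NIb$ is not isolated.

Choose finite sets $B\subseteq N$ and $I_0\subseteq I$ with
$b\ind{BI_0}NI$ and $I_0\ind{B}N$, and adjoin them to $b$. Put
$A=N\cup(I\setminus I_0)$. As $I$ is independent over $N$, we have
$I_0\ind{B}A$, and hence $b\ind{B}A$.

The type $q|b$ is realized in $M$, so it is isolated. If $q$ were
orthogonal to $N$, then by (F4) its only extension to $Ab=NIb$ would be
isolated too. So $q$ is nonorthogonal to $N$, and by (R4) to some
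$p\in P$. By (R2), $M$ realizes the nonforking extension of $p$ to
$N_1$. This contradicts the choice of $I_p$.
\end{proof}

\begin{corollary}\label{models}
Let $g\colon N\to N'$ be an isomorphism of models inside $M$. If
$\dim(p,M)=\dim(gp,M)$ for every strongly regular $p\in S(N)$, then $g$
extends to an automorphism of $M$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{basis} to $N,P$ and to $N',gP$, obtaining $I$ and
$I'$. By independence and stationarity, $g$ together with any bijections
$I_p\to I'_{gp}$ is an elementary map $NI\to N'I'$. It extends to $M$ by
uniqueness of the closure.
\end{proof}

\subsection{Conjugate types}\label{sec42}

The nonorthogonal case of the next proposition is due to Bouscaren and
Lascar~\cite{BL}; we include the argument. The orthogonal case is where
we use that $M$ is the closure of $K$.

\begin{proposition}\label{conjugate}
Let $F\subseteq M$ be an algebraically closed field, and let $b,b'$ be
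tuples of $M$ with the same type over $F$. Let $p\in S(Fb)$ be strongly
regular, and let $p'\in S(Fb')$ be the corresponding type. Then
$\dim(p,M)=\dim(p',M)$.
\end{proposition}
\begin{proof}
Suppose that $p$ is orthogonal to $F$. Adjoin one and the same large
finite set $B\subseteq F$ to $b$ and $b'$, so that $p$ is based on $b$
and $b\ind{B}F$. By (F4),
$$
\dim(p,M)=\dim(p|b,M),\qquad \dim(p',M)=\dim(p'|b',M).
$$
By (C2), an automorphism of $M$ takes $b$ to $b'$. It takes $p|b$ to
$p'|b'$, so the right-hand sides agree.

Now suppose that $p$ is not orthogonal to $F$. By (R5), its conjugates
over $F$ are pairwise nonorthogonal. If $b\ind{F}b'$, then $p$ and $p'$
have the same dimension in every model $N$ containing $Fbb'$. Indeed,
interchanging $b$ and $b'$ is elementary over $F$, so it extends to an
automorphism of a closure $N_0\subseteq N$ of $Fbb'$. The dimensions in
$N_0$ therefore agree, and (R2) and (R3) give the same in $N$.

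In general, take $b''$ realizing $\tp(b/F)$ with $b''\ind{F}M$, and let
$N$ be a closure of $Mb''$. Comparing $p$ and $p'$ with the conjugate
over $Fb''$, we get $\dim(p,N)=\dim(p',N)$. By (R2) and (R3),
$$
\dim(p,M)+d=\dim(p',M)+d,\qquad\text{where } d=\dim(p_M,N).
$$
By (F3) and (F2), $d$ is finite, so it can be cancelled.
\end{proof}

\section{Extension theorem}\label{sec5}

\begin{definition}
An isomorphism $f\colon F\to F'$ of subfields of $L$ is \emph{locally
extendable in $L$} if, for every tuple $a$ of $L$, it extends to an
embedding $F\langle a\rangle\to L$, and the same holds for $f^{-1}$.
\end{definition}

We start with algebraically closed subfields of $M$.

\begin{proposition}\label{algclosed}
Let $f\colon F\to F'$ be an isomorphism of algebraically closed subfields
of $M$ that is locally extendable in $M$. Let
$f_1\colon F\langle a\rangle\to F'\langle a'\rangle$ be any isomorphism
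extending $f$, where $a$ and $a'=f_1(a)$ are tuples of $M$. Let $N,N'$ be
hulls of $Fa,F'a'$. Then every isomorphism $g\colon N\to N'$ extending
$f_1$ extends to an automorphism of $M$. In particular, $f_1$ does.
\end{proposition}
\begin{proof}
Such a $g$ exists by Lemma~\ref{hull} and (C1). We check the hypothesis
of Corollary~\ref{models}. Let $p\in S(N)$ be strongly regular. The types
$p$ and $gp$ fall under the same case of Lemma~\ref{hull}. In the first
case both dimensions are zero.

In the second case, for a large tuple $b\supseteq a$ of $N$ and
$q=p|Fb$, we have $\dim(p,M)=\dim(q,M)$ and $\dim(gp,M)=\dim(gq,M)$. Let
$c_1,\ldots,c_n$ be independent realizations of $q$ in $M$. Extend $f$
to an embedding
$$
h\colon F\langle b,c_1,\ldots,c_n\rangle\to M.
$$
Then $\dim(hq,M)\geqslant n$. The types $hq$ and $gq$ are conjugate over
$F'$, so $\dim(gq,M)\geqslant n$ by Proposition~\ref{conjugate}. As
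dimensions are at most countable, $\dim(p,M)\leqslant\dim(gp,M)$. The
opposite inequality follows by symmetry.
\end{proof}

Taking for $f$ the identity, we obtain the following.

\begin{corollary}\label{homog}
Let $F\subseteq M$ be algebraically closed. Tuples of $M$ with the same
type over $F$ are conjugate under $\diffaut(M/F)$. If $N$ is a hull of
$F$, then every element of $\diffaut(N/F)$ extends to $M$.
\end{corollary}

The next lemma allows us to test extendability inside $L$.

\begin{lemma}\label{LtoM}
Let $F\subseteq L$ be a field, and let $F_1$ be $F$ or $F^\alg$. If an
embedding $F_1\to M$ extends to an embedding $F_1\langle a\rangle\to M$
for every tuple $a$ of $L$, then it does so for every tuple of $M$.
\end{lemma}
\begin{proof}
Let $c$ be a tuple of $M$. By (C3), $\tp(c/L)$ is isolated by a formula
over some tuple $a$ of $L$. This formula isolates $\tp(c/Fa)$, so
$\tp(c/F_1a)$ is isolated by (F1). Extend the embedding to
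$F_1\langle a\rangle$. The image of $\tp(c/F_1a)$ is isolated, and hence
is realized in $M$.
\end{proof}

\begin{theorem}\label{Extension}
Let $K\subseteq L$ be a normal extension. An isomorphism
$f\colon F\to F'$ between arbitrary intermediate fields extends to an
automorphism of $L$ if and only if it is locally extendable in $L$.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, Lemma~\ref{LtoM} and the invariance
of $L$ allow us to assume that $L=M$.

Let $D$ and $D'$ be the sets of types over $F^\alg$ and $(F')^\alg$ that
are realized in $M$. The extensions $\phi\colon F^\alg\to(F')^\alg$ of
$f$ form a compact space in the Krull topology. For a tuple $a$ of $M$,
let $\Phi_a$ consist of those $\phi$ that take $\tp(a/F^\alg)$ into $D'$.
This set is nonempty, because $f$ extends to an embedding of
$F\langle a\rangle$, and then of its algebraic closure, into $M$. It is
closed, because by (F1) the stabilizer of a type in $\Gal(F^\alg/F)$ is
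open. Also $\Phi_{ab}\subseteq\Phi_a\cap\Phi_b$. By compactness, some
$\phi$ satisfies $\phi D\subseteq D'$.

In the same way, some extension $\psi$ of $f^{-1}$ satisfies
$\psi D'\subseteq D$. The element $\psi\phi$ of $\Gal(F^\alg/F)$ maps $D$
into itself, and all its orbits on types are finite. So $\psi\phi D=D$,
which forces $\phi D=D'$. Thus $\phi$ is locally extendable in $M$, and
Proposition~\ref{algclosed} applies.
\end{proof}

\section{Elements with finitely many conjugates}\label{sec6}

In the example of~\cite[\S8]{Tr}, a field fails to be closed because it
contains all but one of the points of a set permuted by the full
symmetric group. We show that such sets account for all transcendental
elements with finite orbits.

\subsection{Pure sets}\label{sec61}

\begin{definition}
An infinite set $X$ definable over $b$ is \emph{pure over $b$} if, for
each $n$, all $n$-tuples of distinct points of $X$ have the same type
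over $b$. A \emph{pure point} over a model $N$ is a tuple, not contained
in $N$, that belongs to a set pure over some tuple of $N$.
\end{definition}

\begin{lemma}\label{pure}
Pure sets are strongly minimal. Pure points over a model $N$ that are
pairwise independent over $N$ are independent over $N$.
\end{lemma}
\begin{proof}
Let $X$ be pure over a tuple $b$ of $N$. By stability, every
$N$-definable subset of $X^n$ is definable over $b$ and $X(N)$. So all
$n$-tuples of distinct points of $X\setminus X(N)$ have the same type
over $N$. For $n=1$ and varying $N$ this gives strong minimality. For
general $n$ it shows that distinct points of $X\setminus X(N)$ are
independent over $N$.

Let $x_1,\ldots,x_n$ be a minimal dependent family of pure points. Any
two of them are interalgebraic over $N$ and the remaining ones, and
neither is algebraic there. Hence their types over $N$ are
nonorthogonal. By (R2) and (F3), each $x_i$ is interalgebraic over $N$
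with a realization $x_i'$ of $\tp(x_1/N)$. The $x_i'$ are dependent and
lie in one pure set, so two of them coincide. Thus $n=2$.
\end{proof}

We call a pregeometry \emph{trivial} if all its minimal dependent sets
have two elements.

\begin{lemma}\label{dichotomy}
Let $N\subseteq M$ be a model, $c$ a tuple of $M$, and $p=\tp(c/N)$. Let
$b$ be a tuple of $N$ such that $p|b$ is stationary and $p$ is its
nonforking extension. Then $N$ contains an infinite Morley sequence of
$p|b$. If $p|b$ is strongly regular, then moreover:
\begin{enumerate}
\item if its pregeometry is trivial, $K\langle bc\rangle$ contains a pure
point over $N$;
\item otherwise $p(M)$ contains an infinite set independent over $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d_1,\ldots,d_k$ in $N$, the type $\tp(c/bd_1\ldots d_k)$ is
isolated, so some $d_{k+1}$ in $N$ realizes it. This gives the Morley
sequence. The types of its initial segments over $b$ are isolated.
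Therefore the set $Z$ of all realizations of $p|b$ is definable over $b$,
and so is the set of independent $k$-tuples from $Z$, for each $k$.

In the trivial case, let $X$ be the quotient of $Z$ by the definable
equivalence relation of dependence. Distinct points of $X$ lift to
independent points of $Z$, so $X$ is pure over $b$. The image of $c$ is
not in $N$, since otherwise $c$ would depend on a point of $Z(N)$.

In the other case, $Z$ has a minimal dependent subset of size $n+2$ with
$n\geqslant1$. Cut the Morley sequence into disjoint blocks
$e_1,e_2,\ldots$ of length $n$. Each $(c,e_j)$ is an independent
$(n+1)$-tuple from $Z$, so it can be completed to a minimal dependent
set $(c,e_j,z_j)$. This is a definable condition on $z_j$, so we can take
$z_j$ in $M$.

If $z_j$ forked with $N$ over $b$, then $\tp(z_j/N)$ would be orthogonal
to $p$. This would give $c\ind{b}Nz_j$, whereas $c$ depends on $e_jz_j$.
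Hence $z_j\in p(M)$. Finally, $z_1,\ldots,z_{j-1}$ depend on
$c,e_1,\ldots,e_{j-1}$. If $z_j$ did too, the family $c,e_1,\ldots,e_j$
would be dependent, which it is not. So the $z_j$ are independent over
$b$.
\end{proof}

The following lemma is a form of the usual canonical base argument for
trivial types.

\begin{lemma}[``on descent'']\label{descent}
Let $F$ be an algebraically closed subfield of a model $N$, let
$a\ind{F}N$, and let $x\in\acl(Na)$ be a pure point over $N$. Then some
tuple $y\in\acl(Fa)$ is interalgebraic with $x$ over $N$. Any such $y$
has Morley rank one over $F$, and pairwise independent realizations of
$\tp(y/F)$ are independent over $F$.
\end{lemma}
\begin{proof}
Choose $b$ in $N$ that contains the parameters of the pure set and
satisfies $x\in\acl(Fab)$. Let $(b_ix_i)_{i\geqslant0}$ be a Morley
sequence of $\tp(bx/\acl(Fa))$ starting with $bx$, and let
$y\in\acl(Fa)$ be the canonical base of this type. Then $x\in\acl(yb)$,
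and $y$ is definable over $(b_ix_i)_{i\geqslant1}$.

Put $A=Fb_0b_1\ldots$, so that $a\ind{F}A$. Each $x_i$ lies in
$\acl(Fab_i)$ but not in $\acl(Fb_i)$, so it is not algebraic over $A$.
On the other hand, $x_0\in\acl(Ax_1x_2\ldots)$. Apply Lemma~\ref{pure}
over a model that contains $A$ and is independent from $(x_i)_i$ over
$A$. It shows that two of the $x_i$ are interalgebraic over $A$. The
tuples $b_ix_i$ form an indiscernible set over $F$, so any two of the
$x_i$ are. Hence $y\in\acl(Ax)$. Since $x,y\in\acl(Fab)$ and
$a\ind{Fb}A$, we get $y\in\acl(Fbx)$, as required.

Any such $y$ is independent from $N$ over $F$, so its rank over $F$
equals its rank over $N$, which is one. Given realizations
$y_1,\ldots,y_k$ of $\tp(y/F)$, take a conjugate $N'$ of $N$ over $F$
independent from $y_1\ldots y_k$ over $F$. By stationarity, each $y_j$ is
interalgebraic over $N'$ with a pure point. The last assertion now
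follows from Lemma~\ref{pure}.
\end{proof}

\subsection{Finite orbits}\label{sec62}

\begin{proposition}\label{finite}
Let $F\subseteq M$ be algebraically closed, and let $a$ be a tuple of $M$
whose type over $F$ has finitely many realizations in $M$. Then
$a\in\acl(Fy_1\ldots y_r)$ for some $r\geqslant0$ and tuples
$y_i\in\acl(Fa)$ of Morley rank one over $F$.
\end{proposition}
\begin{proof}
Let $N$ be a hull of $F$. By Corollary~\ref{homog}, every element of
$\diffaut(N/F)$ extends to $M$. So $\tp(a/N)$ and its canonical base have
finite orbits under this group. The type of the canonical base over $F$
is isolated, so by (C2) it is algebraic. Thus $a\ind{F}N$.

Let $N_1\subseteq M$ be a closure of $Na$, and let $c\in N_1$ realize a
strongly regular type $p\in S(N)$. By (F3), we can choose a tuple $b$ of
$N$ on which $p$ is based and over which $c$ forks with $a$. By
Corollary~\ref{homog} for the field $N$, each element of $p(M)$ has the
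form $\sigma c$ with $\sigma\in\diffaut(M/N)$, and so forks with
$\sigma a$ over $b$. There are only finitely many tuples $\sigma a$. By
(F2), $p(M)$ contains no infinite set independent over $b$. By
Lemma~\ref{dichotomy}, $p$ is nonorthogonal to the type of a pure point.

The model $N_1$ is itself a closure of $K$, so Proposition~\ref{basis}
applies to $N\subseteq N_1$. By the previous paragraph we can choose the
representatives so that $I$ consists of pure points. The type
$\tp(a/NI)$ is isolated and has finitely many realizations in $M$. Hence
$a\in\acl(Nx_1\ldots x_r)$ for some $x_i\in I$. By (F3) and strong
minimality, $x_i\in\acl(Na)$. Let $y_i$ be given by Lemma~\ref{descent}.
Then $a\in\acl(Ny_1\ldots y_r)$ and $ay_1\ldots y_r\ind{F}N$, so
$a\in\acl(Fy_1\ldots y_r)$.
\end{proof}

\begin{lemma}\label{inL}
Let $F\subseteq L$ be a field, and let $y$ be a tuple of $L^\alg$ of
Morley rank one over $F$. Then $y$ is interalgebraic over $F$ with a
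single element of $L$.
\end{lemma}
\begin{proof}
The group $\diffaut(M/K\langle y\rangle)$ preserves $L$, and hence
preserves the finite set of conjugates of $y$ over $L$. By (C2), a code
$y'$ of this set lies in $L\cap K\langle y\rangle$. Also
$y\in\acl(y')$, so $y'$ has rank one over $F$. Any coordinate of $y'$
transcendental over $F$ is as required.
\end{proof}

\section{Galois correspondence for normal extensions}\label{sec7}

Let $F$ be any intermediate field of a normal extension $K\subseteq L$.
We attach to it two fields $F^\sharp\subseteq F^*$, defined by the
solvability of equations in $L$.

A prime differential ideal $\mathfrak p$ of $F\{y_1,\ldots,y_n\}$ has
finitely many components over $F^\alg$, and $\Gal(F^\alg/F)$ permutes
them transitively. Call a component \emph{realized} if it has a generic
zero in $L$. Let $\Gamma\subseteq\Gal(F^\alg/F)$ be the subgroup that
preserves the set of realized components of every $\mathfrak p$, for
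every $n$. Let $F^\sharp$ be its fixed field. Since $\Gamma$ is an
intersection of open subgroups, $\Gamma=\Gal(F^\alg/F^\sharp)$.

By a \emph{system} we mean a finite set $\Sigma$ of differential
polynomial equations and inequations in one unknown. Let $Y(\Sigma)$ be
the set of its solutions in $L$ that are transcendental over $F$. Let
$F^*$ be generated over $F^\sharp$ by the coefficients of the polynomials
$$
\prod_{y\in Y(\Sigma)}(T-y),
$$
where $\Sigma$ runs over the systems over $F^\sharp$ for which
$Y(\Sigma)$ is finite.

\begin{theorem}\label{Fixed}
For every intermediate field $F$ of a normal extension $K\subseteq L$,
$$
L^{\diffgal(L/F)}=F^*,\qquad F^*\cap F^\alg=F^\sharp.
$$
Two tuples of $L$ are conjugate under $\diffgal(L/F)$ if and only if they
satisfy the same differential polynomial equations over $F^\sharp$.
\end{theorem}
\begin{proof}
Put $H=\diffaut(M/F)$ and $E=M^H$. By (C2) and (C3), $E$ is contained in
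$L$ and equals $L^{\diffgal(L/F)}$.

Since $H$ preserves $L$, its image in $\Gal(F^\alg/F)$ lies in $\Gamma$.
Conversely, every element of $\Gamma$ is locally extendable in $M$ by
Lemma~\ref{LtoM}, and so extends to $M$ by Proposition~\ref{algclosed}.
Hence $E\cap F^\alg=F^\sharp$.

Let $a,a'$ be tuples of $M$ with the same type over $F^\sharp$. There is
an isomorphism $F^\alg\langle a\rangle\to F^\alg\langle a'\rangle$ over
$F^\sharp$ that takes $a$ to $a'$. Its restriction to $F^\alg$ belongs to
$\Gamma$, so by Proposition~\ref{algclosed} it extends to $M$. Thus the
$H$-orbits in $M$ are exactly the sets of realizations of types over
$F^\sharp$. This proves the last assertion.

Each $Y(\Sigma)$ is $H$-invariant, so $F^*\subseteq E$. Conversely, let
$a\in E$. Then $a$ is the only realization in $M$ of its type over
$F^\sharp$, and so also of its type over $F^\alg$. By
Proposition~\ref{finite} and Lemma~\ref{inL}, $a$ is algebraic over
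$F\langle y_1,\ldots,y_r\rangle$ for some elements
$y_i\in L\cap\acl(Fa)$ of Morley rank one over $F$. The group $H$ fixes
$F$ and $a$, so the orbit of $y_i$ is finite.

Choose a formula in $\tp(y_i/F^\sharp)$ of the same Morley rank and
degree as this type. By quantifier elimination we may take it to be a
system $\Sigma_i$. Every solution of $\Sigma_i$ transcendental over $F$
realizes $\tp(y_i/F^\sharp)$. So $Y(\Sigma_i)$ is the finite orbit of
$y_i$, and $y_i$ is algebraic over $F^*$. Hence $a$ is algebraic over
$F^*$. Its conjugates over $F^*$ lie in $M$ and realize
$\tp(a/F^\sharp)$, so they all equal $a$. Therefore $a\in F^*$.
\end{proof}

On the side of groups we follow Pillay~\cite{P3} and Meretzky and
Pillay~\cite{MP}. A subgroup of $\diffgal(L/K)$ is \emph{definable} if it
has the form $\{\sigma\mid\varphi(b,\sigma b)\}$ for a formula $\varphi$
over $K$ and a tuple $b$ of $L$. A subgroup is \emph{closed} if it is an
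intersection of definable subgroups.

\begin{theorem}\label{Galois}
Let $K\subseteq L$ be an arbitrary normal extension.
\begin{enumerate}
\item An intermediate field $F$ satisfies $F=L^{\diffgal(L/F)}$ if and
only if the following two conditions hold:
\begin{enumerate}
\item if a prime differential ideal over $F$ has a generic zero in $L$,
then so does each of its components over $F^\alg$;
\item no system over $F$ has a finite nonzero number of solutions in $L$
transcendental over $F$.
\end{enumerate}
Condition {\rm(a)} is automatic if $F$ is algebraically closed in $L$.
\item The maps $F\mapsto\diffgal(L/F)$ and $H\mapsto L^H$ are mutually
inverse bijections between the fields satisfying {\rm(a)} and {\rm(b)}
and the closed subgroups of $\diffgal(L/K)$.
\item Let $F$ satisfy {\rm(a)}, and let $F\subseteq F'\subseteq L$ be a
field invariant under $\diffgal(L/F)$. Then restriction gives
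$$
\diffaut(F'/F)=\diffgal(L/F)/\diffgal(L/F').
$$
\end{enumerate}
\end{theorem}
\begin{proof}
1) Condition (a) says that $\Gamma=\Gal(F^\alg/F)$, that is,
$F^\sharp=F$. Given this, (b) says that $F^*=F$, since a monic polynomial
with a root transcendental over $F$ is not defined over $F$. Now apply
Theorem~\ref{Fixed}, which also gives $F^\sharp\subseteq L\cap F^\alg$.

2) It remains to see that the closed subgroups are exactly the groups
$\diffgal(L/F)$. We recall the argument of~\cite[Proposition~2.7]{MP}.
The stabilizer of a tuple is definable. Conversely, let
$H=\{\sigma\mid\varphi(b,\sigma b)\}$ be a subgroup. The orbit of $b$ is
the set of points in $M$ of a set definable over $K$, and
$\varphi(\sigma b,\tau b)$ holds exactly when $\sigma^{-1}\tau\in H$. So
$\varphi$ defines an equivalence relation on that set. The class of $b$
has a code in $K\langle b\rangle$, and $H$ is its stabilizer.

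3) Only surjectivity needs proof. Let $f\in\diffaut(F'/F)$, and let $a$
be a tuple of $L$. Choose $e$ in $F'$ so that $q=\tp(a/F')$ is the unique
nonforking extension of $q|Fe$ to $F'$. By Theorem~\ref{Fixed}, some
$\sigma\in\diffgal(L/F)$ satisfies $\sigma e=fe$. Both $\sigma q$ and
$fq$ are then the unique nonforking extension to $F'$ of the same type.
So $\sigma a$ realizes $fq$, and $f$ extends to $F'\langle a\rangle$. The
same holds for $f^{-1}$, and Theorem~\ref{Extension} applies.
\end{proof}

For examples we use a variant of Rosenlicht's equation~\cite{R1}. For
$z\neq0$ put
$$
\ell_i(z)=\frac{\delta_iz}{z}-\delta_iz.
$$
For every $a\in M$ the equations $\ell_i(z)=\delta_ia$,
$1\leqslant i\leqslant m$, have infinitely many solutions in $M$. Indeed,
the rules $\delta_iz=z\,\delta_ia/(1-z)$ define commuting derivations on
the rational function field $M(z)$, and $M$ is differentially closed.

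Let $k\subseteq E\subseteq M$ be fields with $k$ algebraically closed.
The derivations act on $\Omega_{E/k}$ by
$\delta(f\,dg)=\delta f\,dg+f\,d(\delta g)$. Call a form
\emph{horizontal} if they all annihilate it. By the usual shortest
relation argument, horizontal forms linearly dependent over $E$ are
linearly dependent over $C$. By a lemma of Ax~\cite{Ax}, in the form
of~\cite[Proposition~4]{R2}, the $C$-linear map
\begin{equation}\label{ax}
\bigl(C\otimes_{\mathbb Z}E^\times/k^\times\bigr)\oplus E/k\to
\Omega_{E/k},\qquad (c\otimes u,v)\mapsto c\,\frac{du}{u}+dv,
\end{equation}
is injective. The next lemma is essentially Rosenlicht's.

\begin{lemma}\label{rosen}
Let $k\subseteq M$ be algebraically closed. Distinct elements
$z\in M\setminus k$ such that all $\ell_i(z)$ lie in $k$ are
algebraically independent over $k$.
\end{lemma}
\begin{proof}
For such a $z$ the field $k(z)$ is differential. Take a minimal dependent
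family, adjoin all but two of its members to $k$, and pass to the
algebraic closure. This reduces us to two interalgebraic elements
$z_1,z_2$.

The forms $\omega_j=dz_j/z_j-dz_j$ in $\Omega_{M/k}$ are nonzero,
horizontal and proportional, so $\omega_1=c\,\omega_2$ with
$c\in C^\times$. By the injectivity of~\eqref{ax}, $c=r/s$ is rational,
with $s>0$, and
$$
z_1^s=\lambda z_2^r,\qquad z_1=cz_2+\beta
$$
for some $\lambda,\beta\in k$. As $z_2$ is transcendental over $k$, this
forces $r=s$ and $\beta=0$. So $z_1=z_2$, a contradiction.
\end{proof}

\begin{example}
We show that neither condition in Theorem~\ref{Galois} implies the
other. Let $m=1$ and $K=\mathbb Q$, and let $Z_\pm$ be the set of
solutions in $M$ of $\ell_1(z)=\pm\sqrt2$. Both sets are countably
infinite, and their union is algebraically independent by
Lemma~\ref{rosen}. The field $L=\mathbb Q(\sqrt2,Z_+,Z_-)$ is normal. Its
Galois group consists of the permutations of $Z_+\cup Z_-$ that preserve
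or interchange the two parts.

Omitting one element of $Z_+$ from the generators gives a field that is
algebraically closed in $L$. It satisfies (a) but not (b).

Now let $Z'\subseteq Z_+$ be infinite with infinite complement. Let $F$
be the fixed field of an involution of $\mathbb Q(\sqrt2,Z',Z_-)$ that
changes the sign of $\sqrt2$ and interchanges $Z'$ and $Z_-$. Every
element of $L\setminus F(\sqrt2)$ has an infinite orbit under the
permutations of $Z_+\setminus Z'$, so (b) holds. But $F(\sqrt2)$ contains
all of $Z_-$ and not all of $Z_+$. Hence $\diffgal(L/F)$ fixes
$\sqrt2\notin F$, and (a) fails.
\end{example}

\section{Connection with minimality}\label{sec8}

If $L$ is minimal, then every intermediate field is
closed~\cite[Theorem~2.13]{MP}. To prove the converse for $m=1$ we use
the following theorem of Hrushovski and Sokolovi\'c
(see~\cite[\S2]{NP}). A regular type of finite rank with nontrivial
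pregeometry is nonorthogonal to the generic type of a strongly minimal
set $Y$, which is either the field of constants or the Manin kernel of a
simple abelian variety. In both cases $Y$ has infinitely many points
algebraic over its parameters, namely the algebraic numbers or the
torsion points.

\begin{theorem}\label{Ordinary}
Let $m=1$. All intermediate fields of a normal extension $K\subseteq L$
are closed if and only if $L$ is minimal.
\end{theorem}
\begin{proof}
Let $h\colon L\to L$ be an embedding that is not surjective. By (C3) it
extends to an embedding $M\to M$, whose image $N$ satisfies
$N\cap L=h(L)$ by normality. Choose $a\in L\setminus N$ and a closure
$N_1\subseteq M$ of $Na$. Let $c\in N_1$ realize a strongly regular type
$p\in S(N)$ based on $b$. Since $M$ is differentially algebraic over $K$,
the type $p$ has finite rank.

Suppose that the pregeometry of $p|b$ is not trivial, and take $Y$ as
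above. There is a tuple $b'\supseteq b$, over which $Y$ is defined, with
the following property: for every realization $c'$ of the nonforking
extension of $p|b$ to $b'$, some point of $Y$ generic over $b'$ lies in
$\acl(b'c')$. A closure of $b'$ contains a copy of $M$ over $b$. By
Lemma~\ref{dichotomy} it contains an infinite Morley sequence of $p|b$,
and so by (F2) it contains such a $c'$. It therefore realizes the generic
type of $Y$ over $b'$. But this type is not isolated, because $Y$ has
infinitely many points in $\acl(b')$. So the pregeometry is trivial. By
Lemma~\ref{dichotomy} and (F3), $\acl(Na)$ contains a pure point over $N$.

Let $e$ be the canonical base of $\tp(a/N)$. By Lemma~\ref{dichotomy},
$N$ contains an infinite Morley sequence of $\tp(a/e)$. It lies in $L$ by
normality, so $e\in L$. Lemmas~\ref{descent} and~\ref{inL} give an
element $y\in L\cap\acl(ea)$ of Morley rank one over $e$ such that
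pairwise independent realizations of $\tp(y/\acl(e))$ are independent. By
(F1), we can enlarge $e$ within $L\cap\acl(e)$ to make $\tp(y/e)$
stationary.

This type is isolated by a strongly minimal formula. Let $X\subseteq L$
be its set of realizations in $M$. A point of $X\cap N$ is generic over
$ey$, and its type over $ey$ is isolated. Hence $X_0=X\cap\acl(ey)$ is
finite. Put $F=K\langle e,X\setminus X_0\rangle$. Since pairwise
independent points of $X$ are independent, $y$ is transcendental over
$F$. The group $\diffgal(L/F)$ permutes $X_0$, so it fixes the
coefficients of $\prod_{z\in X_0}(T-z)$. These do not all lie in $F$, so
$F$ is not closed.
\end{proof}

With several derivations, a heat equation with generic potential gives a
counterexample.

\begin{proposition}\label{Heat}
Let $m\geqslant2$, and let $K=\mathbb Q^\alg\langle u\rangle$, where $u$
is differentially transcendental with respect to $\delta_1,\delta_2$ and
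is annihilated by the other derivations. Let $V$ be the $C$-space of
solutions in $M$ of
$$
\delta_2y=\delta_1^2y+uy,\qquad \delta_3y=\ldots=\delta_my=0,
$$
and let $L=K\langle V\rangle$. Then $V$ has infinite dimension,
$\diffgal(L/K)=\GL(V)$, and $L$ is not minimal. Nevertheless, every
intermediate field is closed.
\end{proposition}
\begin{proof}
Here $C=\mathbb Q^\alg$. Put $u_{js}=\delta_1^j\delta_2^su$. Consider the
polynomial ring $K[Y]$ in variables $Y_{ik}$, where
$1\leqslant i\leqslant n$ and $k\geqslant0$, with the derivations
$$
\delta_1Y_{ik}=Y_{i,k+1},\qquad
\delta_2Y_{ik}=Y_{i,k+2}+\sum_j\binom kj u_{j0}Y_{i,k-j},
$$
the others being zero. It contains $n$ solutions with nonzero
$\delta_1$-Wronskian. Hence so does $M$, and $V$ has infinite dimension.

Let $y_1,\ldots,y_n\in V$ be linearly independent over $C$. We claim that
the elements $\delta_1^ky_i$ are algebraically independent over $K$.
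First, their $\delta_1$-Wronskian is nonzero. Otherwise take a shortest
linear relation among the $y_i$ over $\ker\delta_1$, with one coefficient
equal to $1$. Applying $\delta_2-\delta_1^2-u$ and
$\delta_3,\ldots,\delta_m$ shows that its coefficients lie in $C$.

Let $\mathfrak p\subseteq K[Y]$ be the ideal of relations among the
$\delta_1^ky_i$. Consider the $\delta_1$-subfields
$K_s=C(u_{jr}\mid j\geqslant0,\ r<s)$ of $K$, and put
$\mathfrak p_s=\mathfrak p\cap K_s[Y]$. The ideals $K\mathfrak p_s$ are
radical $\delta_1$-ideals, so $\mathfrak p=K\mathfrak p_s$ for some $s$
by the Ritt--Raudenbush theorem. Take the least such $s$. If $s>0$, then
for $f\in\mathfrak p_s$ we have
$$
\delta_2f=g+\sum_ju_{js}\frac{\partial f}{\partial u_{j,s-1}},
\qquad g\in K_s[Y].
$$
The elements $1,u_{0s},u_{1s},\ldots$ are linearly independent over
$K_s$, so $\mathfrak p_s$ is stable under all
$\partial/\partial u_{j,s-1}$. Intersect $\mathfrak p_s$ with the span of
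any finite set of monomials. The reduced echelon basis of the
intersection is annihilated by these derivations, so its coefficients lie
in $K_{s-1}$. This contradicts the choice of $s$. Thus $s=0$.

For an operator $P\in C[\xi,\partial]$, where $\partial=d/d\xi$, define a
derivation $D_P$ of $C[Y]$ by
$$
\sum_kD_P(Y_{ik})\frac{\xi^k}{k!}=
P\Bigl(\sum_kY_{ik}\frac{\xi^k}{k!}\Bigr).
$$
For $f\in C[Y]$ we have
$\delta_2f=D_{\partial^2}f+\sum_ju_{j0}D_{\xi^j/j!}f$. So
$\mathfrak p_0$ is stable under $D_{\partial^2}$ and under $D_a$ for all
$a\in C[\xi]$. The identities
$$
[D_P,D_Q]=-D_{[P,Q]},\qquad
[\partial^2,a\partial^j]=2a'\partial^{j+1}+a''\partial^j
$$
show, by induction on the order, that it is stable under every $D_P$.

Put $\eta_i=\sum_k\delta_1^k(y_i)\,\xi^k/k!\in M[[\xi]]$. For
$f\in\mathfrak p_0$, the differential of $f$ at the point $(\eta_i)$
vanishes on all vectors $(P\eta_i)$ with $P\in M[\xi,\partial]$. The
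Wronskian of the $\eta_i$ is a unit of $M[[\xi]]$, so these vectors take
arbitrary values modulo any power of $\xi$. Hence all
$\partial f/\partial Y_{ik}$ lie in $\mathfrak p_0$. By considering a
nonzero element of least degree we get $\mathfrak p_0=0$. This proves the
claim.

By the claim, every injective linear map $V\to V$ induces an embedding
$L\to L$, which is surjective exactly when the map is. So
$\diffgal(L/K)=\GL(V)$, and $L$ is not minimal.

Finally, let $F$ be an intermediate field and $a\in L\setminus F$. Let
$N\subseteq M$ be a closure of $F$. The space $W=V\cap N$ has infinite
dimension. Every element of $L$ is a value of a $K$-definable function on
a power of $V$, and $N$ is an elementary submodel of $M$. Therefore
$L\cap N=K\langle W\rangle$, and this field contains $F$.

If $a\in N$, then by (C2) some element of $\diffaut(N/F)$ moves $a$. Any
extension to $\GL(V)$ of its restriction to $W$ fixes $F$ and moves $a$.

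If $a\notin N$, write $a\in K\langle w,v\rangle$, where $w$ is a linearly
independent tuple in $W$ and $v$ is a tuple in $V$ linearly independent
modulo $W$. Choose $w'$ in $W$, of the same length as $v$, with $(w,w')$
linearly independent. Let $\sigma\in\GL(V)$ be the identity on $W$ and
take $v$ to $v+w'$. Then $(w,v,\sigma v)$ is linearly independent, so by
the claim
$$
K\langle w,v\rangle\cap K\langle w,\sigma v\rangle=K\langle w\rangle.
$$
Hence $\sigma$ fixes $F$ and moves $a$.
\end{proof}

For the differential closure itself the answer does not depend on the
number of derivations.

\begin{theorem}\label{Closure}
For every $m\geqslant1$ the following conditions are equivalent:
\begin{enumerate}
\item all intermediate fields of $K\subseteq M$ are closed;
\item $M$ is minimal over $K$;
\item $M$ is algebraic over $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 3) implies 2), and 2) implies 1) by~\cite{MP}. Put $k=K^\alg$ and
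suppose that $M\neq k$. An element $a\in M\setminus k$ is not constant,
so $\delta_ia\neq0$ for some $i$. Replacing $a$ by $a^2$ if necessary, we
may assume that $\delta_ia\notin k$. Let $Z$ be the set of solutions in
$M$ of $\ell_j(z)=\delta_ja$, $1\leqslant j\leqslant m$. It is infinite
and disjoint from $k$. Put $E=k\langle a\rangle^\alg$.

It suffices to find $z\in Z\setminus E$. Indeed, by Lemma~\ref{rosen},
such a $z$ does not belong to $F=E(Z\setminus\{z\})$. But
$\diffgal(M/F)$ permutes $Z$, and so fixes $z$.

Suppose that $Z\subseteq E$. The forms
$$
\theta_z=\frac{dz}{z}-dz-da\in\Omega_{E/k},\qquad z\in Z,
$$
are horizontal. The module $\Omega_{E/k}$ is generated by $da$ over the
left Noetherian ring of operators $E[\Delta]$. The $E$-span of the
$\theta_z$ is a submodule, so it is generated by finitely many of them.
As they are horizontal, it has finite dimension over $E$, and their
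$C$-span has finite dimension over $C$. By the injectivity of~\eqref{ax},
$Z$ generates a subgroup of finite rank in $E^\times/k^\times$ and spans
a $k$-subspace of finite dimension in $E$.

Thus $k(Z)$ is the function field of a normal projective variety over
$k$. The divisors of the elements of $Z$ are supported on one finite set
of prime divisors, are uniformly bounded below, and have degree zero. So
there are only finitely many of them. Functions with the same divisor are
proportional over $k$. Hence $Z$ contains three distinct elements
$z,\lambda z,\mu z$ with $\lambda,\mu\in k$.

Put $w=(\lambda-1)z\notin k$ and $c=(\mu-1)/(\lambda-1)\in k^\times$.
Subtracting the equations of these three elements gives
$$
\delta w=\frac{\delta\lambda}{\lambda},\qquad
\delta(cw)=\frac{\delta\mu}{\mu}
$$
for all $\delta\in\Delta$. So $(\delta c)w\in k$, which forces
$\delta c=0$. Then $\delta\mu=c\,\delta\lambda$, and the two equations
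give $\delta\lambda/\lambda=\delta\lambda/\mu$. As $\lambda\neq\mu$, we
get $\delta\lambda=0$, and hence $\delta w=0$ for all $\delta$. So
$w\in C\subseteq k$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, On Schanuel's conjectures, \emph{Ann. of Math.}
\textbf{93} (1971), 252--268.

\bibitem{Ba} J.~T.~Baldwin, \emph{Fundamentals of Stability Theory},
Springer, 1988.

\bibitem{BL} E.~Bouscaren and D.~Lascar, Countable models of
nonmultidimensional $\aleph_0$-stable theories, \emph{J. Symbolic Logic}
\textbf{48} (1983), 197--205.

\bibitem{Ko} E.~R.~Kolchin, Constrained extensions of differential
fields, \emph{Advances in Math.} \textbf{12} (1974), 141--170.

\bibitem{LT} O.~Le\'on S\'anchez and M.~Tressl, Differential Weil descent
and differentially large fields, arXiv:1807.09317.

\bibitem{Mag} A.~R.~Magid, The complete Picard--Vessiot closure,
arXiv:2203.00705.

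\bibitem{MG} T.~McGrail, The model theory of differential fields with
finitely many commuting derivations, \emph{J. Symbolic Logic}
\textbf{65} (2000), 885--913.

\bibitem{Me} D.~Meretzky, On definable Galois theory and definable Galois
cohomology in the totally transcendental setting, arXiv:2609.17828.

\bibitem{MP} D.~Meretzky and A.~Pillay, Galois theory, automorphism
groups of prime models, and the Picard--Vessiot closure,
arXiv:2601.04076.

\bibitem{NP} J.~Nagloo and A.~Pillay, On algebraic relations between
solutions of a generic Painlev\'e equation, \emph{J. Reine Angew. Math.}
\textbf{726} (2017), 1--27.

\bibitem{P1} A.~Pillay, Dimension theory and homogeneity for elementary
extensions of a model, \emph{J. Symbolic Logic} \textbf{47} (1982),
147--160.

\bibitem{P2} A.~Pillay, \emph{Geometric Stability Theory}, Oxford
University Press, 1996.

\bibitem{P3} A.~Pillay, Automorphism groups of prime models, and
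invariant measures, arXiv:2405.11878.

\bibitem{Pz1} B.~Poizat, \emph{A Course in Model Theory}, Springer, 2000.

\bibitem{Pz2} B.~Poizat, Une th\'eorie de Galois imaginaire,
\emph{J. Symbolic Logic} \textbf{48} (1983), 1151--1170.

\bibitem{R1} M.~Rosenlicht, The nonminimality of the differential
closure, \emph{Pacific J. Math.} \textbf{52} (1974), 529--537.

\bibitem{R2} M.~Rosenlicht, On Liouville's theory of elementary
functions, \emph{Pacific J. Math.} \textbf{65} (1976), 485--492.

\bibitem{Sh} S.~Shelah, Differentially closed fields, \emph{Israel J.
Math.} \textbf{16} (1973), 314--328.

\bibitem{Si} M.~F.~Singer, A class of differential fields with minimal
differential closures, \emph{Proc. Amer. Math. Soc.} \textbf{69} (1978),
319--322.

\bibitem{Tr} D.~V.~Trushin, Splitting fields and general differential
Galois theory, arXiv:0906.1176.

\end{thebibliography}

\end{document}
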